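\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assums}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\Sf}{\mathscr S}
\newcommand{\bs}[1]{{\boldsymbol{#1}}}
\newcommand{\Xf}{\bs X}
\newcommand{\Hf}{\bs H}
\newcommand{\Gf}{\bs G}
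\newcommand{\Wf}{\bs W}
\newcommand{\Af}{\bs A}
\newcommand{\af}{\bs a}
\newcommand{\bv}{\bs b}
\newcommand{\df}{\bs d}
\newcommand{\ef}{\bs e}
\newcommand{\ff}{\bs f}
\newcommand{\gf}{\bs g}
\newcommand{\mf}{\bs m}
\newcommand{\rf}{\bs r}
\newcommand{\uf}{\bs u}
\newcommand{\vf}{\bs v}
\newcommand{\xif}{\bs \xi}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normF}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{Spec}

\title{Locating the spectrum of Kronecker random matrices:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Alt, Erd\H{o}s, Kr\"uger and Nemish showed that, with overwhelming probability, a Kronecker random
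matrix has no eigenvalue outside its self-consistent pseudospectrum. We give a short and elementary
proof of this theorem in its full generality. An estimate on the expected resolvent shows that a
given point outside this set stays away from the spectrum with probability at least one half.
Concentration of the squared smallest singular value then makes this probability overwhelming.
Apart from the facts needed to define the pseudospectrum, the only result we quote is the
Efron--Stein inequality.
\end{abstract}

\section{Introduction}

The eigenvalue density of many large random matrices can be computed from a deterministic nonlinear
equation, the \emph{Dyson equation}. The density does not detect individual eigenvalues, so a
separate argument is needed to rule out outliers. For a non-Hermitian matrix $\Xf$ one usually passes
to the \emph{Hermitization}
\begin{equation}\label{eq:Hzeta}
 \Hf^\zeta=\begin{pmatrix}0&\Xf-\zeta\\ \Xf^*-\bar\zeta&0\end{pmatrix},\qquad \zeta\in\CC,
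\end{equation}
which is singular exactly when $\zeta$ is an eigenvalue of $\Xf$. Its spectrum is symmetric about the
origin. The task is therefore to exclude eigenvalues from an internal gap, and a bound on the norm of
$\Hf^\zeta$ does not help.

Alt, Erd\H{o}s, Kr\"uger and Nemish \cite{AEKN} solved this problem for \emph{Kronecker random
matrices}. These have a fixed number of large blocks, each a linear combination of random matrices
with independent entries and a general variance profile. Their proof goes through a local law. It
uses a Perron--Frobenius analysis of a symmetrized stability operator, a stochastic continuity
argument in the spectral parameter, and fluctuation averaging, which is proved by a combinatorial
expansion of high moments. Related results for correlated matrices were obtained in \cite{EKS} by a
multivariate cumulant expansion.

A second route has since become available. One truncates the entries, compares $\Hf^\zeta$ with a
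Gaussian matrix by the universality theorem of Brailovskaya and van Handel \cite{BvH}, and compares
that matrix with an operator-valued semicircular element by the theorem of Bandeira, Boedihardjo and
van Handel \cite{BBvH}. These two theorems cover far more general models than ours, but each needs a
substantial proof based on interpolation and trace inequalities. Tropp \cite{Tropp} recently removed
the cumulant expansion from the first one. The conclusion about the spectrum in \cite{Tropp} still
uses the concentration argument of \cite{BvH}, and the Gaussian comparison remains to be done. Another
interpolation for the Gaussian step appears in \cite{WLZ}. For new approaches to norms and outer edges
see \cite{BKNPW,CY}.

In this paper we prove the main theorem of \cite{AEKN} directly. We use no fluctuation averaging,
continuity argument, cumulant expansion, Gaussian comparison or free probability. Let $\Hf$ be a
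Hermitian Kronecker matrix with $N\times N$ blocks, let $\tau\in\RR$ lie away from the support of its
deterministic density, and put $\sigma=\dist(\tau,\spec\Hf)$ and $\eta_0=N^{-1/5}$. The proof has
three steps.

First, a maximum principle shows that \emph{every} approximate solution of the Dyson equation with
positive imaginary part is close to the exact one. No initial closeness is required, so we can start
at distance $\eta_0$ from the real axis. Second, an eigenvalue near $\tau$ would contribute about
$1/\eta_0$ to the trace of the resolvent, whereas the Schur complement formula determines the
\emph{expected} trace up to $o(1/\eta_0)$. This is easy because the leading error term has mean zero,
and it gives $\PP(\sigma\le\eta_0)\le1/2$. Third, $\sigma^2$ is a minimum of quadratic functions of the
entries. Hence it is very unlikely to fall below its typical value by much more than
$N^{-1/2}\ll\eta_0^2$. This step takes the place of fluctuation averaging.

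Each step has precedents. The stability estimate is a form of the noncommutative Schwarz--Pick
inequality, see Belinschi \cite{Belinschi}; Mai \cite{Mai} proved bounds of this kind for the Dyson
equation. The second step follows the outline of the estimate on the mean in Bai and Silverstein
\cite{BS}, from which we also take the device of combining resolvents at the heights $\sqrt k\,\eta_0$.
The expected resolvent is also central to the method of Haagerup and Thorbj\o rnsen \cite{HT}. Its
extensions \cite{Schultz,CDM,Anderson,BC} analyze the correction of order $1/N$, which we only have to
bound. In the third step we use an extremal eigenvector as a trial vector, as Alon, Krivelevich and Vu
\cite{AKV} and Maurer \cite{Maurer} did for the largest eigenvalues. The closest result is the
concentration of the resolvent norm, proved in \cite{BvH} by the entropy method. Our contribution is
to combine these ideas so that no sharp bound on the fluctuation of the resolvent is needed, and to
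give the first and third steps proofs of a few lines.

The three steps occupy Sections~\ref{sec:dyson}, \ref{sec:herm} and~\ref{sec:conc}.
Section~\ref{sec:nonherm} finishes the proof with a union bound. Appendix~\ref{app} derives two
standard moment bounds from the Efron--Stein inequality.

\subsection{Notation}

We write $[N]=\{1,\dots,N\}$ and $\HH=\{z\in\CC:\im z>0\}$, and $E_{ij}\in\CC^{N\times N}$ are the
matrix units. The symbol $\abs{\cdot}$ denotes the Euclidean norm of a vector and the operator norm
of a small ($K\times K$ or $L\times L$) matrix. For a square matrix, $\im r=(r-r^*)/(2\ii)$. Small bold
letters are tuples $\rf=(r_1,\dots,r_N)\in(\CC^{K\times K})^N$, with norm $\norm{\rf}=\max_i\abs{r_i}$.
Products, inverses, adjoints and inequalities of tuples are taken componentwise. A matrix
$\bs R=\sum_{i,j}R_{ij}\otimes E_{ij}$ has blocks $R_{ij}\in\CC^{K\times K}$, operator norm
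$\norm{\bs R}_2$ and Frobenius norm $\normF{\bs R}=(\Tr\bs R^*\bs R)^{1/2}$. For a random number or
$K\times K$ matrix $Z$ we put $\norm{Z}_{L^p}=(\EE\abs{Z}^p)^{1/p}$.

The constants implicit in $\lesssim$ and $O(\cdot)$ depend only on the model parameters defined below,
and on $p$ or $D$ where these occur. An event holds \emph{with overwhelming probability} (w.o.p.) if
its complement has probability $O(N^{-D})$ for every $D>0$. By enlarging constants we may always assume
that $N$ is large in terms of the model parameters. Throughout the paper,
\begin{equation}\label{eq:scales}
 \eta_0=N^{-1/5},\qquad \delta=N^{-1/100}.
\end{equation}
We have not optimized these exponents.

\section{Main results}

We begin with the model of \cite{AEKN}.

\begin{defi}[Kronecker random matrix]\label{def:kron}
Let $X_\mu=(x^\mu_{ij})$ and $Y_\nu=(y^\nu_{ij})$, $\mu,\nu\in[\ell]$, be independent centered
$N\times N$ random matrices. Suppose that each $X_\mu$ is Hermitian with independent entries on and
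above the diagonal, and that each $Y_\nu$ has independent entries. Given deterministic
$\wt\alpha_\mu,\wt\beta_\nu,\wt\gamma_\nu,\wt a_i\in\CC^{L\times L}$, we call
\begin{equation}\label{eq:X}
 \Xf=\sum_{\mu}\wt\alpha_\mu\otimes X_\mu
 +\sum_{\nu}\big(\wt\beta_\nu\otimes Y_\nu+\wt\gamma_\nu\otimes Y_\nu^*\big)
 +\sum_{i}\wt a_i\otimes E_{ii}
\end{equation}
a \emph{Kronecker random matrix}. A \emph{Hermitian Kronecker matrix} is one of the special form
\begin{equation}\label{eq:H}
 \Hf=\sum_{\mu}\alpha_\mu\otimes X_\mu
 +\sum_{\nu}\big(\beta_\nu\otimes Y_\nu+\beta_\nu^*\otimes Y_\nu^*\big)+\sum_{i}a_i\otimes E_{ii},
\end{equation}
where $\alpha_\mu=\alpha_\mu^*$, $\beta_\nu$ and $a_i=a_i^*$ belong to $\CC^{K\times K}$.
\end{defi}

Put $s^\mu_{ij}=\EE\abs{x^\mu_{ij}}^2$ and $t^\nu_{ij}=\EE\abs{y^\nu_{ij}}^2$. To \eqref{eq:H} we
associate the linear map $\Sf$ on $(\CC^{K\times K})^N$ with components
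\begin{equation}\label{eq:S}
 \Sf_i[\rf]=\sum_{k=1}^N\Big(\sum_\mu s^\mu_{ik}\alpha_\mu r_k\alpha_\mu
 +\sum_\nu\big(t^\nu_{ik}\beta_\nu r_k\beta_\nu^*+t^\nu_{ki}\beta_\nu^*r_k\beta_\nu\big)\Big)
\end{equation}
and the \emph{Dyson equation}
\begin{equation}\label{eq:dyson}
 -\mf(z)^{-1}=z-\af+\Sf[\mf(z)],\qquad z\in\HH.
\end{equation}
This equation has a unique solution with $\im\mf(z)>0$ \cite{HRS}. Moreover, by
\cite[Proposition~2.1]{AEK}, there are compactly supported measures $V_j$ on $\RR$, with positive
semidefinite values in $\CC^{K\times K}$, such that
\begin{equation}\label{eq:stieltjes}
 m_j(z)=\int_\RR\frac{V_j(\dd\lambda)}{\lambda-z},\qquad V_j(\RR)=1.
\end{equation}
(Apply these two results to the self-adjoint, positivity preserving map
$\bs R\mapsto\sum_i\Sf_i[(R_{kk})_k]\otimes E_{ii}$ on the full matrix algebra. The solution is block
diagonal because its inverse is.) The \emph{self-consistent density of states} of $\Hf$ is the
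probability measure $\rho=(KN)^{-1}\sum_j\Tr V_j$.

The Hermitization \eqref{eq:Hzeta} of \eqref{eq:X} has the form \eqref{eq:H} with $K=2L$ and
\begin{equation}\label{eq:coeff}
 \alpha_\mu=\begin{pmatrix}0&\wt\alpha_\mu\\ \wt\alpha_\mu^*&0\end{pmatrix},\qquad
 \beta_\nu=\begin{pmatrix}0&\wt\beta_\nu\\ \wt\gamma_\nu^*&0\end{pmatrix},\qquad
 a_i=\begin{pmatrix}0&\wt a_i-\zeta\\ \wt a_i^*-\bar\zeta&0\end{pmatrix}.
\end{equation}
Let $\rho^\zeta$ be its self-consistent density of states. For $\eps\ge0$, the
\emph{$\eps$-pseudospectrum} and the \emph{self-consistent $\eps$-pseudospectrum} of $\Xf$ are
\[
 \spec_\eps\Xf=\{\zeta\in\CC:\dist(0,\spec\Hf^\zeta)\le\eps\},\qquad
 \DD_\eps=\{\zeta\in\CC:\dist(0,\supp\rho^\zeta)\le\eps\}.
\]
Note that $\spec_0\Xf=\spec\Xf$.

\begin{assums}\label{ass}
There are constants $\kappa_1,\kappa_2,\kappa_3$ and $(\varphi_p)_{p\ge3}$ such that, for all indices,
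\begin{enumerate}[(i)]
\item (Variances) $s^\mu_{ij},\,t^\nu_{ij}\le\kappa_1/N$;
\item (Moments) $\EE\abs{x^\mu_{ij}}^p,\,\EE\abs{y^\nu_{ij}}^p\le\varphi_pN^{-p/2}$ for every integer $p\ge3$;
\item (Structure matrices) $\abs{\wt\alpha_\mu},\,\abs{\wt\beta_\nu},\,\abs{\wt\gamma_\nu}\le\kappa_2$;
\item (Expectation) $\abs{\wt a_i}\le\kappa_3$.
\end{enumerate}
These constants, together with $\ell$ and $L$ (or $K$), are the \emph{model parameters}.
\end{assums}

\begin{thm}[Location of the spectrum]\label{thm:main}
Let $\Xf$ be a Kronecker random matrix satisfying Assumptions~\ref{ass}. For all $\eps>0$ and $D>0$
there is a constant $C_{\eps,D}$, depending only on $\eps$, $D$ and the model parameters, such that
\begin{equation}\label{eq:main}
 \PP(\spec\Xf\subset\DD_\eps)\ge1-C_{\eps,D}N^{-D}.
\end{equation}
In fact, with overwhelming probability,
\begin{equation}\label{eq:strong}
 \spec_\eps\Xf\subset\DD_{\eps+N^{-1/100}}\qquad\text{for all }\eps\in[0,1].
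\end{equation}
\end{thm}

\begin{rem}\label{rem}
\begin{enumerate}[(i)]
\item The bound \eqref{eq:main} is Theorem~2.4 of \cite{AEKN}, and \eqref{eq:strong} contains the
refinements in Lemma~6.1 and Remark~2.5(ii) there. The Hermitian version is Theorem~\ref{thm:herm}
below. For a given $D$ our proof uses only finitely many $\varphi_p$. We neither use nor reprove the
optimal local law \cite[Lemma~B.1]{AEKN}.
\item We have corrected two misprints in the arXiv version of \cite{AEKN}. The bound on
$\wt\gamma_\nu$ is used there but is not listed among the assumptions. Also, $\beta_\nu$ is printed
there with the single nonzero block $\wt\beta_\nu+\wt\gamma_\nu^*$ in the upper right corner. This agrees
with \eqref{eq:coeff} when $\wt\gamma_\nu=0$, but it would give $\Sf=0$ for $\Xf=Y_1-Y_1^*$. The proof in
\cite{AEKN} works with the Dyson equation of $\Hf^\zeta$, whose coefficients are \eqref{eq:coeff}.
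\end{enumerate}
\end{rem}

\section{Stability of the Dyson equation}\label{sec:dyson}

In Sections~\ref{sec:dyson}--\ref{sec:conc} we consider a Hermitian Kronecker matrix \eqref{eq:H} that
satisfies Assumptions~\ref{ass}(i),\,(ii) and $\abs{\alpha_\mu},\abs{\beta_\nu}\le\kappa_2$. In particular,
$\norm{\Sf[\rf]}\lesssim\norm{\rf}$. We assume no bound on $\af$. All estimates will therefore be
uniform in $\zeta$ when we apply them to $\Hf^\zeta$.

Fix $z\in\HH$ and write $\eta=\im z$ and $\mf=\mf(z)$. Let $\gf$ be any tuple with $\im\gf>0$, and define
its error $\df$ by the \emph{perturbed Dyson equation}
\begin{equation}\label{eq:pert}
 -\gf^{-1}=z-\af+\Sf[\gf]+\df.
\end{equation}
Subtracting \eqref{eq:dyson} gives
\begin{equation}\label{eq:diff}
 \gf-\mf=\mf\xif\gf=\gf\xif\mf,\qquad\text{where}\quad \xif=\mf^{-1}-\gf^{-1}=\Sf[\gf-\mf]+\df.
\end{equation}
We solve this equation in a norm with the positive definite weights
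\[
 \uf=\eta^{-1}\im\mf,\qquad \vf=\eta^{-1}\im\gf.
\]

\begin{lem}[Maximum principle]\label{lem:max}
Suppose that $\norm{\df}\le\eta/2$. If two tuples $\rf,\bv$ satisfy $\rf=\mf(\Sf[\rf]+\bv)\gf$, then
\[
 \norm{\rf}\le\big(\norm{\uf}+\tfrac12\norm{\vf}\big)\norm{\bv}.
\]
\end{lem}

\begin{proof}
Every invertible matrix $h$ satisfies $\im h=h\im(-h^{-1})h^*=h^*\im(-h^{-1})h$. Taking imaginary parts
in \eqref{eq:dyson} and \eqref{eq:pert} therefore yields
\begin{equation}\label{eq:uv}
 \uf=\mf\big(1+\Sf[\uf]\big)\mf^*,\qquad \vf\ge\gf^*\big(\tfrac12+\Sf[\vf]\big)\gf.
\end{equation}
Let $t$ be the maximum of $\abs{\ip{x}{r_iy}}$ over all $i\in[N]$ and $x,y\in\CC^K$ with
$\ip{x}{u_ix}=\ip{y}{v_iy}=1$. By homogeneity, for all $k\in[N]$ and $x,y\in\CC^K$,
\[
 \abs{\ip{x}{r_ky}}\le t\ip{x}{u_kx}^{1/2}\ip{y}{v_ky}^{1/2}\le\tfrac t2\big(\ip{x}{u_kx}+\ip{y}{v_ky}\big).
\]
By \eqref{eq:S}, $\Sf_i$ is a sum of maps $\rf\mapsto c\,r_kc^*$ with $c\in\CC^{K\times K}$. Applying the
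last bound to $c^*x$ and $c^*y$ and summing, we get
\begin{equation}\label{eq:CS}
 \abs{\ip{x}{\Sf_i[\rf]y}}\le\tfrac t2\big(\ip{x}{\Sf_i[\uf]x}+\ip{y}{\Sf_i[\vf]y}\big).
\end{equation}
Now let $i,x,y$ attain the maximum $t$. The vectors $x'=m_i^*x$ and $y'=g_iy$ are nonzero, and
\eqref{eq:CS} and \eqref{eq:uv} give
\begin{align*}
 t=\abs{\ip{x'}{(\Sf_i[\rf]+b_i)y'}}
 &\le\tfrac t2\big(1-\abs{x'}^2\big)+\tfrac t2\big(1-\tfrac12\abs{y'}^2\big)+\norm{\bv}\abs{x'}\abs{y'}\\
 &\le t+\big(\norm{\bv}-t/\sqrt2\,\big)\abs{x'}\abs{y'}.
\end{align*}
Hence $t\le\sqrt2\norm{\bv}$, and
$\norm{\rf}\le t(\norm{\uf}\norm{\vf})^{1/2}\le(\norm{\uf}+\frac12\norm{\vf})\norm{\bv}$.
\end{proof}

\begin{coro}[Stability away from $\supp\rho$]\label{cor:stab}
Let $\dist(z,\supp\rho)\ge\delta$. Then $\norm{\mf}\le\delta^{-1}$, and the following hold.
\begin{enumerate}[(i)]
\item If $\norm{\df}\le\eta/2$, then $\norm{\vf}\le2\delta^{-2}$ and $\norm{\gf-\mf}\le2\delta^{-2}\norm{\df}$.
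\item If $\rf=\mf(\Sf[\rf]+\bv)\mf$, then $\norm{\rf}\le2\delta^{-2}\norm{\bv}$.
\end{enumerate}
\end{coro}

\begin{proof}
Each $V_j$ is supported in $\supp\rho$, so \eqref{eq:stieltjes} gives $\norm{\mf}\le\delta^{-1}$ and
$\norm{\uf}\le\delta^{-2}$. In case (i), Lemma~\ref{lem:max} and \eqref{eq:diff} show that
$\norm{\gf-\mf}\le(\norm{\uf}+\frac12\norm{\vf})\norm{\df}$. Therefore
\[
 \norm{\vf}\le\norm{\uf}+\eta^{-1}\norm{\gf-\mf}\le\tfrac32\norm{\uf}+\tfrac14\norm{\vf}.
\]
Thus $\norm{\vf}\le2\norm{\uf}$, and (i) follows. Part (ii) is Lemma~\ref{lem:max} with $\gf=\mf$ and $\df=0$.
\end{proof}

\section{The Hermitian case}\label{sec:herm}

Write $\Hf=\Af+\Wf$ with $\Af=\sum_ia_i\otimes E_{ii}$. The blocks of $\Wf$ are
\[
 w_{ij}=w_{ji}^*=\sum_\mu x^\mu_{ij}\alpha_\mu+\sum_\nu\big(y^\nu_{ij}\beta_\nu+\overline{y^\nu_{ji}}\beta_\nu^*\big).
\]
For $i\le j$ they are independent and centered, with $\norm{w_{ij}}_{L^p}\lesssim N^{-1/2}$. For $k\ne i$,
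the $k$-th summand in \eqref{eq:S} equals $\EE\,w_{ik}r_kw_{ki}$. Markov's inequality and a union bound
give the crude estimate
\begin{equation}\label{eq:crude}
 \norm{\Wf}_2\le N\max_{i,j}\abs{w_{ij}}\le N\qquad\text{w.o.p.}
\end{equation}
We also need two standard inequalities, which are proved in Appendix~\ref{app}.

\begin{lem}[Moment bounds]\label{lem:mom}
Let $p$ be a power of two.
\begin{enumerate}[(i)]
\item Let $F\in L^{2p}$ be a real function of finitely many independent random variables. Let $F_k$ be
its value after the $k$-th variable is replaced by an independent copy, and put
$\Gamma=\sum_k(F-F_k)_+^2$. Then $\norm{(F-\EE F)_+}_{L^{2p}}^2\le2p^2\norm{\Gamma}_{L^p}$.
\item For $i\in[N]$ and a deterministic matrix $\bs B$, the quadratic form
$Z=\sum_{k,l\ne i}w_{ik}B_{kl}w_{li}$ satisfies $\norm{Z-\EE Z}_{L^{2p}}\lesssim N^{-1}\normF{\bs B}$.
\end{enumerate}
\end{lem}

\subsection{The error term and the expected resolvent}

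In this subsection we fix a spectral parameter $z$ with
\begin{equation}\label{eq:z}
 \eta=\im z\ge\eta_0,\qquad \dist(z,\supp\rho)\ge\delta.
\end{equation}
The resolvent $\Gf=(\Hf-z)^{-1}$ satisfies $\norm{\Gf}_2\le\eta^{-1}$ and the Ward identity
$\Gf^*\Gf=\Gf\Gf^*=\eta^{-1}\im\Gf$. In particular, the tuple $\gf=(G_{kk})_k$ has $\im\gf>0$. We use
the notation $\df,\xif,\vf$ of Section~\ref{sec:dyson} for this $\gf$.

Delete the $i$-th block row and column of $\Hf$, take the resolvent at $z$, and pad it with zeros to
the original size. The resulting matrix $\Gf^{(i)}$ is independent of $(w_{ik})_k$ and obeys the same
norm bound and Ward identity. Put $\gf^{(i)}=(G^{(i)}_{kk})_k$. Let $J_i,W_i\in\CC^{KN\times K}$ be the
$i$-th block columns of the identity and of $\Wf$. The Schur complement formulas read
\begin{align}
 -g_i^{-1}&=z-a_i-w_{ii}+W_i^*\Gf^{(i)}W_i,\label{eq:schur1}\\
 \Gf-\Gf^{(i)}&=P_i\,g_i\,Q_i,\qquad P_i=J_i-\Gf^{(i)}W_i,\quad Q_i=J_i^*-W_i^*\Gf^{(i)}.\label{eq:schur2}
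\end{align}
Comparing \eqref{eq:schur1} with \eqref{eq:pert}, we find $\df=\ff+\ef$, where
\[
 f_i=W_i^*\Gf^{(i)}W_i-\Sf_i[\gf^{(i)}]-w_{ii},\qquad e_i=\Sf_i[\gf^{(i)}-\gf].
\]

\begin{lem}[Size of the error term]\label{lem:err}
We have $\EE f_i=0$ and $\norm{f_i}_{L^2}\lesssim1$. Moreover, w.o.p.,
\begin{equation}\label{eq:err}
 \norm{\df}+\norm{\gf-\mf}\lesssim\delta^{-3}N^{-9/20},\qquad
 \norm{\gf}\lesssim\delta^{-1},\qquad \norm{\ef}\lesssim\delta^{-3}N^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Condition on $\Gf^{(i)}$. Then $W_i^*\Gf^{(i)}W_i$ has mean $\Sf_i[\gf^{(i)}]$, so $f_i$ is centered. By
Lemma~\ref{lem:mom}(ii), its conditional $L^{2p}$ norm is $O(N^{-1/2}+N^{-1}\normF{\Gf^{(i)}})$. Since
$\normF{\Gf^{(i)}}\le\sqrt{KN}/\eta$, the first two claims follow. By Markov's inequality, w.o.p.
\begin{equation}\label{eq:f}
 \abs{f_i}\le N^{1/20}\big(N^{-1/2}+N^{-1}\normF{\Gf^{(i)}}\big)\qquad\text{for all }i\in[N].
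\end{equation}
The rest of the proof is deterministic on this event.

By \eqref{eq:schur2}, $\Gf-\Gf^{(i)}$ has rank at most $K$. The norms of its diagonal blocks sum to at
most its trace norm, so
\begin{equation}\label{eq:e}
 \abs{e_i}\lesssim\frac1N\sum_k\abs{G_{kk}-G^{(i)}_{kk}}\le\frac KN\norm{\Gf-\Gf^{(i)}}_2\le\frac{2K}{N\eta}.
\end{equation}
The rank bound also gives $\normF{\Gf^{(i)}}\le\normF{\Gf}+2\sqrt K/\eta$, and the Ward identity gives
$\normF{\Gf}^2=\sum_k\Tr v_k\le KN\norm{\vf}$. Together with \eqref{eq:f} and \eqref{eq:e}, this shows
\begin{equation}\label{eq:d}
 \norm{\df}\lesssim N^{-9/20}\big(1+\norm{\vf}^{1/2}\big).
\end{equation}
The trivial bound $\norm{\vf}\le\eta^{-2}\le N^{2/5}$ yields $\norm{\df}\lesssim N^{-1/4}$. Hence
$\norm{\df}\le\eta/2$ for large $N$, and Corollary~\ref{cor:stab}(i) applies. It gives
$\norm{\vf}\le2\delta^{-2}$, so \eqref{eq:d} improves to $\norm{\df}\lesssim\delta^{-1}N^{-9/20}$. The first
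two bounds in \eqref{eq:err} now follow from $\norm{\gf-\mf}\le2\delta^{-2}\norm{\df}$ and
$\norm{\mf}\le\delta^{-1}$.

For the third, use $\Gf^{(i)}J_i=0$, $J_i^*\Gf^{(i)}=0$ and the Ward identity, followed by
\eqref{eq:schur1} and \eqref{eq:pert}:
\[
 P_i^*P_i=Q_iQ_i^*=1+\eta^{-1}W_i^*(\im\Gf^{(i)})W_i=\eta^{-1}\im(-g_i^{-1})=1+\Sf_i[\vf]+\eta^{-1}\im d_i.
\]
The right side has norm $O(\delta^{-2})$. Thus \eqref{eq:schur2} gives
$\norm{\Gf-\Gf^{(i)}}_2\lesssim\delta^{-3}$, which we insert into \eqref{eq:e}.
\end{proof}

Taking the expectation removes the leading error $\ff$ and essentially squares the bound on $\gf-\mf$.

\begin{pro}[Expected resolvent]\label{pro:mean}
For $z$ as in \eqref{eq:z} we have $\norm{\EE\gf-\mf}\lesssim\delta^{-9}N^{-9/10}=N^{-81/100}$.
\end{pro}

\begin{proof}
By \eqref{eq:diff},
\[
 \gf-\mf=\mf\xif(\mf+\gf\xif\mf)=\mf\big(\Sf[\gf-\mf]+\ff+\ef+\xif\gf\xif\big)\mf.
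\]
Let $\chi$ be the indicator of the event \eqref{eq:err}. Then $\rf=\EE[\chi(\gf-\mf)]$ satisfies
$\rf=\mf(\Sf[\rf]+\bv)\mf$ with $\bv=\EE[\chi(\ff+\ef+\xif\gf\xif)]$. Lemma~\ref{lem:err} and the
Cauchy--Schwarz inequality give
\[
 \abs{\EE[\chi f_i]}=\abs{\EE[(1-\chi)f_i]}\lesssim N^{-1},\qquad
 \chi\norm{\ef}\lesssim\delta^{-3}N^{-1},\qquad \chi\norm{\xif\gf\xif}\lesssim\delta^{-7}N^{-9/10}.
\]
Hence $\norm{\rf}\lesssim\delta^{-9}N^{-9/10}$ by Corollary~\ref{cor:stab}(ii). The event $\chi=0$ contributes
at most $2\eta^{-1}\PP(\chi=0)\lesssim N^{-1}$ to $\norm{\EE\gf-\mf}$.
\end{proof}

\subsection{Absence of outliers}

For $\tau\in\RR$ put $\sigma(\tau)=\dist(\tau,\spec\Hf)$.

\begin{lem}[First moment bound]\label{lem:first}
If $\dist(\tau,\supp\rho)\ge\delta$, then $\PP(\sigma(\tau)\le\eta_0)\lesssim N^{-1/100}$.
\end{lem}

\begin{proof}
For $\lambda\in\RR$ write $s=(\lambda-\tau)/\eta_0$ and define
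\[
 \phi(\lambda)=\frac1{s^2+1}-\frac2{s^2+2}+\frac1{s^2+3}=\frac{2}{(s^2+1)(s^2+2)(s^2+3)}.
\]
This function is positive. It is at least $1/12$ on $[\tau-\eta_0,\tau+\eta_0]$ and at most
$2(\eta_0/\delta)^6$ on $\supp\rho$. The three points $z_k=\tau+\ii\sqrt k\,\eta_0$, $k=1,2,3$, satisfy
\eqref{eq:z}, and
\[
 \frac1{s^2+k}=\frac{\eta_0}{\sqrt k}\im\frac1{\lambda-z_k}.
\]
By \eqref{eq:stieltjes}, $\EE\Tr\phi(\Hf)-KN\int\phi\,\dd\rho$ is thus a linear combination of the three
numbers $\sum_j\im\Tr(\EE g_j(z_k)-m_j(z_k))$, with coefficients $O(\eta_0)$.
Proposition~\ref{pro:mean} now gives
\[
 \tfrac1{12}\PP(\sigma(\tau)\le\eta_0)\le\EE\Tr\phi(\Hf)
 \lesssim N(\eta_0/\delta)^6+\eta_0N\cdot N^{-81/100}=N^{-14/100}+N^{-1/100}.\qedhere
\]
\end{proof}

The next proposition upgrades this weak bound. It does not involve the Dyson equation, and we prove it
in Section~\ref{sec:conc}.

\begin{pro}[Concentration]\label{pro:conc}
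Let $\tau\in\RR$. If $\PP(\sigma(\tau)\le\eta_0)\le1/2$, then $\sigma(\tau)>\eta_0/2$ w.o.p.
\end{pro}

Lemma~\ref{lem:first} and Proposition~\ref{pro:conc} show that, uniformly in $\tau$ and $\af$,
\begin{equation}\label{eq:point}
 \dist(\tau,\supp\rho)\ge\delta\qquad\Longrightarrow\qquad\dist(\tau,\spec\Hf)>\eta_0/2\quad\text{w.o.p.}
\end{equation}
As a first consequence we recover \cite[Theorem~4.7(i)]{AEKN}, without its bound on $\Af$.

\begin{thm}[Hermitian matrices have no outliers]\label{thm:herm}
Let $\Hf$ be a Hermitian Kronecker matrix that satisfies Assumptions~\ref{ass}(i),\,(ii) and
$\abs{\alpha_\mu},\abs{\beta_\nu}\le\kappa_2$. Then w.o.p.\ every eigenvalue of $\Hf$ lies within distance
$N^{-1/100}$ of $\supp\rho$.
\end{thm}

\begin{proof}
Let $T$ be the set of all $\tau\in\spec\Af+[-N,N]$ with $\dist(\tau,\supp\rho)\ge\delta$. A maximal
$\eta_0/2$-separated subset of $T$ has $O(N^3)$ points. Applying \eqref{eq:point} to each of them shows
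that w.o.p.\ $T$ contains no eigenvalue of $\Hf$. On the other hand, $\spec\Hf\subset\spec\Af+[-N,N]$
w.o.p.\ by \eqref{eq:crude}.
\end{proof}

\section{Concentration: Proof of Proposition~\ref{pro:conc}}\label{sec:conc}

\begin{proof}[Proof of Proposition~\ref{pro:conc}]
Write $\sigma=\sigma(\tau)$, so that $\sigma^2=\min_{\abs{x}=1}\abs{(\Hf-\tau)x}^2$. We apply
Lemma~\ref{lem:mom}(i) to
\[
 F=\big(1-\sigma^2/\eta_0^2\big)_+,
\]
viewed as a function of the independent blocks $(w_{ij})_{i\le j}$. By assumption, $\EE F\le1/2$. Let
$(w'_{ij})$ be an independent copy of these blocks and put $\omega=\max_{i\le j}\abs{w'_{ij}-w_{ij}}$.
Replacing $w_{ij}$ by $w'_{ij}$ adds to $\Hf$ a Hermitian matrix $\bs\Delta$ supported on the blocks
$(i,j)$ and $(j,i)$. Denote the new values of $\sigma$ and $F$ by $\sigma_{ij}$ and $F_{ij}$, and let
$\Gamma=\sum_{i\le j}(F-F_{ij})_+^2$.

If $\sigma\ge\eta_0$, then $F=0$ and $\Gamma=0$. Otherwise choose a unit vector
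$x=(x_1,\dots,x_N)\in(\CC^K)^N$ with $(\Hf-\tau)x=\pm\sigma x$. We use this one trial vector for all
pairs $(i,j)$:
\[
 \sigma_{ij}^2-\sigma^2\le\abs{(\Hf+\bs\Delta-\tau)x}^2-\sigma^2
 =\pm2\sigma\ip{x}{\bs\Delta x}+\abs{\bs\Delta x}^2
 \le4\eta_0\omega\abs{x_i}\abs{x_j}+\omega^2\big(\abs{x_i}^2+\abs{x_j}^2\big).
\]
We have $F-F_{ij}\le(\sigma_{ij}^2-\sigma^2)/\eta_0^2$ and $\sum_i\abs{x_i}^4\le\sum_i\abs{x_i}^2=1$. Hence
\[
 \Gamma\lesssim\eta_0^{-2}\omega^2+N\eta_0^{-4}\omega^4.
\]
Bounding the maximum by a sum gives $\norm{\omega}_{L^q}\lesssim N^{2/q-1/2}\le N^{-19/40}$ for each fixed
$q\ge80$. Therefore $\norm{\Gamma}_{L^p}\lesssim N^{2/5-19/20}+N^{9/5-19/10}\lesssim N^{-1/10}$. By Markov's
inequality and Lemma~\ref{lem:mom}(i), for every power of two $p$,
\[
 \PP(\sigma\le\eta_0/2)=\PP\big(F\ge\tfrac34\big)\le\PP\big(F-\EE F\ge\tfrac14\big)
 \le\big(32p^2\norm{\Gamma}_{L^p}\big)^p\lesssim N^{-p/10}.\qedhere
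\]
\end{proof}

\section{The non-Hermitian case: Proof of Theorem~\ref{thm:main}}\label{sec:nonherm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:coeff}, the matrices $\Hf^\zeta$ satisfy the hypotheses of
Sections~\ref{sec:dyson}--\ref{sec:conc} with constants independent of $\zeta$. Consider the
deterministic set
\[
 T=\big\{(\zeta,\tau)\in\CC\times[0,1]:\ \abs{\zeta}\le N+\kappa_3+1,\ \ \dist(\tau,\supp\rho^\zeta)\ge\delta\big\}
\]
with the metric $\abs{\zeta-\zeta'}+\abs{\tau-\tau'}$. A maximal $\eta_0/2$-separated subset of $T$ has
$O(N^3)$ points. By \eqref{eq:point} and a union bound, w.o.p.\ we have
$\dist(\tau,\spec\Hf^\zeta)>\eta_0/2$ at all of them. This distance is a $1$-Lipschitz function of
$(\zeta,\tau)$, because $\norm{\Hf^\zeta-\Hf^{\zeta'}}_2=\abs{\zeta-\zeta'}$. Together with
\eqref{eq:crude}, we conclude that w.o.p.
\begin{equation}\label{eq:final}
 \norm{\Xf}_2\le N+\kappa_3\qquad\text{and}\qquad\tau\notin\spec\Hf^\zeta\ \text{ for all }(\zeta,\tau)\in T.
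\end{equation}

Assume \eqref{eq:final}, and let $\eps\in[0,1]$ and $\zeta\in\spec_\eps\Xf$. The smallest singular value
$\tau$ of $\Xf-\zeta$ lies in $[0,\eps]$ and is an eigenvalue of $\Hf^\zeta$, so $(\zeta,\tau)\notin T$.
Since $\abs{\zeta}\le\norm{\Xf}_2+\tau\le N+\kappa_3+1$, this forces $\dist(\tau,\supp\rho^\zeta)<\delta$.
Thus $\zeta\in\DD_{\eps+\delta}$, which proves \eqref{eq:strong}.

In particular, $\spec\Xf\subset\DD_\delta$ w.o.p. Given $\eps>0$, we have $\DD_\delta\subset\DD_\eps$ once
$N\ge\eps^{-100}$, and \eqref{eq:main} follows for such $N$. For smaller $N$ it holds trivially if we
take $C_{\eps,D}\ge\eps^{-100D}$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:mom}}\label{app}

Part (i) is a weak form of an inequality of Boucheron, Bousquet, Lugosi and Massart \cite{BBLM}. We
derive it by the usual iteration of a variance bound, as in \cite{AS}. Part (ii) is the familiar moment
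bound for quadratic forms, cf.\ \cite{BS}. We quote the Efron--Stein inequality \cite[Theorem~3.1]{BLM}:
in the notation of Lemma~\ref{lem:mom}(i), every real $F\in L^2$ satisfies
$\Var F\le\sum_k\EE(F-F_k)_+^2$.

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
(i) Let $U=(F-\EE F)_+$ and $U_k=(F_k-\EE F)_+$. Then $\norm{U}_{L^2}^2\le\Var F\le\norm{\Gamma}_{L^1}$. For
$2\le q\le p$, convexity gives $(U^q-U_k^q)_+\le qU^{q-1}(F-F_k)_+$. The Efron--Stein inequality for
$U^q$ and H\"older's inequality yield
\[
 \norm{U}_{L^{2q}}^{2q}\le\norm{U}_{L^q}^{2q}+q^2\,\EE\big[U^{2q-2}\Gamma\big]
 \le\norm{U}_{L^{2q}}^{2q-2}\big(\norm{U}_{L^q}^2+q^2\norm{\Gamma}_{L^q}\big).
\]
Thus $\norm{U}_{L^{2q}}^2\le\norm{U}_{L^q}^2+q^2\norm{\Gamma}_{L^p}$. Sum over $q=2,4,8,\dots,p$ and use
$1+4+16+\dots+p^2\le2p^2$.

(ii) Let $F$ take values in $\CC^{K\times K}$. Apply (i) to the real and imaginary parts of the entries
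of $\pm F$, and use the triangle inequality in $L^p$. This gives
\begin{equation}\label{eq:two}
 \norm{F-\EE F}_{L^{2p}}^2\lesssim\sum_k\norm{F-F_k}_{L^{2p}}^2.
\end{equation}
The form $Z$ is a function of the independent blocks $(w_{ik})_{k\ne i}$. Its terms that involve $w_{ik}$
or $w_{ki}=w_{ik}^*$ add up to
\[
 R_k=w_{ik}B_{kk}w_{ki}+w_{ik}\sum_{l\ne i,k}B_{kl}w_{li}+\Big(\sum_{l\ne i,k}w_{il}B_{lk}\Big)w_{ki}.
\]
The two sums are centered and independent of $w_{ik}$. Applying \eqref{eq:two} to each of them, we get
$\norm{R_k}_{L^{2p}}^2\lesssim N^{-2}\sum_l(\abs{B_{kl}}^2+\abs{B_{lk}}^2)$. Resampling $w_{ik}$ changes $Z$
by at most $2\norm{R_k}_{L^{2p}}$ in $L^{2p}$. So \eqref{eq:two} with $F=Z$ gives
$\norm{Z-\EE Z}_{L^{2p}}^2\lesssim N^{-2}\sum_{k,l}\abs{B_{kl}}^2\le N^{-2}\normF{\bs B}^2$.
\end{proof}

\end{document}
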